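\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\fvs}{\mathrm{fvs}}
\newcommand{\DC}{\textsc{Defective Coloring}}
\newcommand{\lab}{\mathrm{lab}}

\title{The Exact Parameterized Approximation Threshold\\ of Defective Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\chi,\Delta)$-coloring of a graph assigns one of $\chi$ colors to each vertex so that no vertex has more than $\Delta$ neighbors of its own color. Belmonte, Lampis, and Mitsou proved that deciding whether such a coloring exists is W[1]-hard parameterized by tree-depth. They also placed the best FPT approximation ratio for the number of colors, for parameter treewidth, between $3/2$ and $2$, and asked for its value. We show that the answer is $2$, and we determine the exact number of colors that can be guaranteed in FPT time.

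For every fixed $\chi\ge2$, we prove that it is W[1]-hard, parameterized by tree-depth, to distinguish graphs that have a $(\chi,\Delta)$-coloring from graphs that have no $(2\chi-2,\Delta)$-coloring. Under the ETH this cannot be done in time $f(\td)n^{o(\td)}$. We match this with a deterministic algorithm, FPT parameterized by treewidth alone, that finds a $(2\chi-1,\Delta)$-coloring of every $(\chi,\Delta)$-colorable graph. Hence, for tree-depth, pathwidth, and treewidth, the threshold is exactly $2\chi-1$ for every $\chi$. We also obtain a tight $n^{o(\fvs)}$ lower bound for two colors and parameter feedback vertex set.
\end{abstract}

\section{Introduction}

An instance of \DC\ consists of a graph $G$, a number of colors $\chi$, and an integer $\Delta$ called the defect. The task is to decide whether $G$ has a \emph{$(\chi,\Delta)$-coloring}, that is, a coloring with $\chi$ colors in which every vertex shares its color with at most $\Delta$ of its neighbors. Setting $\Delta=0$ gives ordinary \textsc{Coloring}. The notion goes back to the 1980s \cite{AJ85,CCW86}. It models frequency assignment when a limited amount of interference is acceptable, and it has a large combinatorial literature, surveyed in \cite{Wood18}.

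This paper is about the complexity of the problem for structural graph parameters. Dynamic programming solves it in time $(\chi(\Delta+1))^{O(\tw)}n^{O(1)}$ on graphs of treewidth $\tw$ \cite{BLM20,BLM22}, which is not FPT when $\Delta$ is large. Belmonte, Lampis, and Mitsou \cite{BLM20} showed that this is inherent: for every fixed $\chi\ge2$ the problem is W[1]-hard parameterized by tree-depth, and for $\chi=2$ also by feedback vertex set. Lampis and Vasilakis \cite{LV23} later ruled out time $n^{o(\td)}$ under the Exponential Time Hypothesis (ETH), and found the optimal base of the exponent for fixed $\Delta$ under the Strong ETH. Other parameters are studied in \cite{BLM22,BKS}.

The picture for approximation has remained incomplete. For parameter treewidth, the defect can be approximated within any factor $1+\epsilon$ in FPT time \cite{BLM20}. If the defect must be respected exactly, the same paper gives an FPT algorithm that colors a $(\chi,\Delta)$-colorable graph with $2\chi$ colors, and shows that $(3/2-\epsilon)\chi+O(1)$ colors cannot be achieved unless FPT=W[1]. Closing this gap is posed there as an open problem (see also the survey \cite{FKLM20} for these bounds). To our knowledge, neither bound has been improved since.

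Our first result strengthens both the W[1]-hardness for tree-depth and the inapproximability result of \cite{BLM20}. For every fixed $\chi\ge2$, a $(\chi,\Delta)$-colorable graph cannot be colored in FPT time with $2\chi-2$ colors and defect $\Delta$, unless FPT=W[1]. So the ratio $2$ is optimal. The earlier reduction uses one hard two-color instance for each \emph{pair} of colors, and each instance costs the approximation algorithm one extra color. This is where $3/2$ comes from. We force $\chi-1$ extra colors instead, by letting each hard instance use two colors that depend on how the previous instances were colored.

Our second result makes this lower bound quantitatively tight. Under the ETH, the gap problem has no $f(\td)n^{o(\td)}$ algorithm, which extends the bound of \cite{LV23} from exact solutions to approximate ones. The short reduction behind this also excludes time $f(\fvs)n^{o(\fvs)}$ for two colors. The reduction of \cite{BLM20} for this parameter only excludes $n^{o(\sqrt{\fvs})}$.

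This leaves the case of $2\chi-1$ colors, and our third result is an FPT algorithm for it, parameterized by treewidth. The method of \cite{BLM20} cannot save this last color. It takes a coloring of slightly too large defect and splits every class in two, as in a theorem of Lov\'asz \cite{Lovasz66}. But some $(\chi,\Delta+1)$-colorable graphs really need $2\chi$ colors for defect $\Delta$. One example is the complete $(\Delta+1)$-ary tree with $2\chi$ levels in which every vertex is joined to all its ancestors. Our algorithm builds \emph{two} approximate colorings, chosen so that their errors cancel when they are intersected, and merges them into one exact coloring.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{2.4cm}|p{4.6cm}|p{5.2cm}|l|}
\hline
Parameter & Previously known & This paper & Ref.\\
\hline
Tree-depth & $(3/2-\epsilon)\chi+O(1)$ colors is W[1]-hard \cite{BLM20} & $2\chi-2$ colors is W[1]-hard, for every $\chi\ge2$ & Thm \ref{thm:hard}\\
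 & No $n^{o(\td)}$ exact algorithm \cite{LV23} & No $n^{o(\td)}$ algorithm for $2\chi-2$ colors & Thm \ref{thm:eth}\\
\hline
Feedback vertex set & No $n^{o(\sqrt{\fvs})}$ exact algorithm for $\chi=2$ \cite{BLM20} & No $n^{o(\fvs)}$ exact algorithm for $\chi=2$ & Thm \ref{thm:eth}\\
\hline
Treewidth & $2\chi$ colors in FPT time \cite{BLM20} & $2\chi-1$ colors in FPT time & Thm \ref{thm:alg}\\
\hline
\end{tabular}
\caption{Old and new bounds. The defect is always respected exactly, and running time lower bounds assume the ETH. The tree-depth and treewidth rows each hold for all three of tree-depth, pathwidth, and treewidth.}
\end{table}

\section{Definitions and Preliminaries}

We write $[r]=\{1,\ldots,r\}$. A coloring is any assignment of colors to vertices, not necessarily proper. A nonempty set of vertices is \emph{monochromatic} if all its vertices have the same color. For parameterized complexity we follow \cite{CFK15}. Treewidth, pathwidth, tree-depth, and the feedback vertex set number are denoted by $\tw$, $\pw$, $\td$, and $\fvs$ (see Appendix \ref{app:prelim}). Recall that $\tw\le\pw\le\td-1$, and that every graph has a $(\tw+1,0)$-coloring. A tree decomposition of width $O(\tw)$ can be found in time $2^{O(\tw)}n$ \cite{Korhonen21}. We use the following two known results.

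\begin{theorem}[\cite{BLM20}]\label{thm:blm}
Deciding whether a graph has a $(2,\Delta)$-coloring, with $\Delta$ part of the input, is W[1]-hard parameterized by tree-depth. Given a tree decomposition of width $\tw$, \DC\ can be solved in time $(\chi(\Delta+1))^{O(\tw)}n^{O(1)}$.
\end{theorem}

\begin{theorem}[\cite{BH98}]\label{thm:bh}
A tree decomposition of width $\tw$ of an $n$-vertex graph can be turned, in polynomial time, into a rooted binary tree decomposition of width at most $3\tw+2$ and height $O(\log n)$.
\end{theorem}

In \textsc{Positive 1-in-3-SAT} each clause is a set of three variables, and exactly one variable of each clause must be set to true. The standard reduction from 3-\textsc{SAT} to this problem \cite{Schaefer78} has linear size. Hence, under the ETH \cite{IPZ01}, instances with $m$ clauses cannot be solved in time $2^{o(m)}$.

\section{W-hardness of Approximation for Tree-depth}\label{sec:hard}

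In this section we show how to amplify any hard instance with two colors into a gap instance with $\chi$ colors. We introduce the gadgets in Section \ref{sec:gadgets}, assemble them in Section \ref{sec:constr}, and analyze the result in Section \ref{sec:correct}.

\begin{theorem}\label{thm:hard}
For every fixed $\chi\ge2$, the following problem is W[1]-hard parameterized by $\td(G)$: given $G$ and $\Delta$, distinguish the case that $G$ has a $(\chi,\Delta)$-coloring from the case that $G$ has no $(2\chi-2,\Delta)$-coloring.
\end{theorem}

Choosing $\chi\ge\max\{2,(\delta_2+2)/\delta_1\}$ gives the following.

\begin{corollary}
Let $\delta_1,\delta_2>0$. Unless FPT=W[1], no FPT algorithm parameterized by tree-depth colors every $(\chi,\Delta)$-colorable graph with at most $(2-\delta_1)\chi+\delta_2$ colors and defect $\Delta$.
\end{corollary}

\subsection{Basic Gadgets}\label{sec:gadgets}

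Fix $\chi\ge2$ and $\Delta\ge1$. The first two gadgets depend on a graph $J$, which will be the instance constructed for $\chi-1$ colors. The first is a variant of the equality gadget of \cite{BLM20}. The idea of using copies of a hard instance to use up colors also comes from that paper.

\begin{definition}[Equality Gadget]
To add the gadget $Q(u,v,J)$ between vertices $u$ and $v$, we add $2\Delta+1$ disjoint copies of $J$ and join all their vertices to both $u$ and $v$.
\end{definition}

\begin{lemma}\label{lem:eq}
If $J$ has no $(2\chi-4,\Delta)$-coloring, then every $(2\chi-2,\Delta)$-coloring of a graph containing $Q(u,v,J)$ gives $u$ and $v$ the same color. If $J$ has a $(\chi-1,\Delta)$-coloring, then every $(\chi,\Delta)$-coloring that gives $u$ and $v$ the same color remains extendable to a $(\chi,\Delta)$-coloring after adding $Q(u,v,J)$.
\end{lemma}

\begin{definition}[Star Gadget]
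Let $T$ be a nonempty set of at most $\Delta+2$ vertices. To add the gadget $R(T,J)$, we add a new star $K_{1,\Delta+1}$, fix a map $\pi$ from its vertices onto $T$, and add $Q(w,\pi(w),J)$ for every vertex $w$ of the star.
\end{definition}

\begin{lemma}\label{lem:star}
If $J$ has no $(2\chi-4,\Delta)$-coloring, then $T$ is not monochromatic in any $(2\chi-2,\Delta)$-coloring of a graph containing $R(T,J)$. If $J$ has a $(\chi-1,\Delta)$-coloring, then every $(\chi,\Delta)$-coloring in which $T$ is not monochromatic remains extendable to a $(\chi,\Delta)$-coloring after adding $R(T,J)$.
\end{lemma}

The third gadget is the heart of the reduction. It is a $\chi$-ary long code, a device familiar from PCPs and from the hardness of hypergraph coloring \cite{BGS98,DRS05}. Informally, $\Omega$ below lists the ways in which the intended $\chi$-coloring may behave on a set $K$.

\begin{definition}[Scenario Gadget]
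Let $K$ be a set of vertices and let $\Omega$ be a nonempty set of colorings $K\to[\chi]$, called \emph{scenarios}. The set $K^+$ consists of $K$ and a new vertex $x_g$ for every function $g:\Omega\to[\chi]$. We extend each $\omega\in\Omega$ to $K^+$ by setting $\omega(x_g)=g(\omega)$.

A nonempty set $C\subseteq K^+$ \emph{blocks} the pair $(\omega,i)$ if $\omega$ gives color $i$ to all vertices of $C$. It is \emph{forbidden} if it blocks no pair. A partition of $K^+$ is \emph{plausible} if it has at most $2\chi-2$ classes and none of them is forbidden.
\end{definition}

\begin{lemma}\label{lem:scenario}
Let $\Pi$ be a plausible partition. There are two classes $A,B\in\Pi$ and, for each $\omega\in\Omega$, two distinct colors $\alpha(\omega),\beta(\omega)\in[\chi]$, such that no class of $\Pi\setminus\{A,B\}$ blocks $(\omega,\alpha(\omega))$ or $(\omega,\beta(\omega))$.
\end{lemma}

\begin{proof}
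Note that a class blocks at most one color in each scenario. We first claim that there is a scenario $\omega^*$ such that each of $(\omega^*,1),\ldots,(\omega^*,\chi)$ is blocked by some class. Otherwise, choose $g$ so that no class blocks any pair $(\omega,g(\omega))$. The class containing $x_g$ can only block pairs of this form, so it is forbidden, a contradiction.

Next we claim that for every $i\in[\chi]$ there is a class $C_i$ that blocks $(\omega^*,i)$ and no other pair. For each $j\ne i$, set aside one class that blocks $(\omega^*,j)$. These $\chi-1$ classes are distinct, so at most $\chi-1$ classes remain. Put $g(\omega^*)=i$, and for $\omega\ne\omega^*$ choose $g(\omega)$ so that no remaining class blocks $(\omega,g(\omega))$. Let $C_i$ be the class of $x_g$. It was not set aside, because $\omega^*(x_g)=i$. Hence it blocks no pair $(\omega,g(\omega))$ with $\omega\neq\omega^*$. Since it is not forbidden, it blocks exactly $(\omega^*,i)$.

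As $\Pi$ has at most $2\chi-2$ classes, there are two colors $a\neq b$ such that each of $(\omega^*,a)$ and $(\omega^*,b)$ is blocked by only one class. Take $A=C_a$, $B=C_b$, $\alpha(\omega^*)=a$, and $\beta(\omega^*)=b$. In any other scenario $\omega$, the classes $C_1,\ldots,C_\chi$ block nothing. At most $\chi-2$ other classes exist, so two colors are unblocked, and we take them as $\alpha(\omega)$ and $\beta(\omega)$.
\end{proof}

\subsection{Construction}\label{sec:constr}

Let $(H,\Delta)$ be an instance of \DC\ with two colors. We first build a graph together with a family of vertex sets, called \emph{constraints}. A coloring of such an object is \emph{valid} if it has defect at most $\Delta$ and no constraint is monochromatic.

For a set $K$ with scenarios $\Omega$ we define objects $F_i(K,\Omega)$ recursively. The object $F_0(K,\Omega)$ is just $K$, with no edges and no constraints. For $i\ge1$, $F_i(K,\Omega)$ has the following parts.

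\medskip\noindent\textbf{Scenario Part:} This part makes any valid coloring reveal a plausible partition.
\begin{enumerate}
\item\label{s1} Extend $K$ to $K^+$, and make every forbidden subset of $K^+$ a constraint.
\end{enumerate}

\noindent\textbf{Instance Part:} This part forces a color that does not appear on $K^+$, unless $H$ is $(2,\Delta)$-colorable. For every plausible partition $\Pi$ of $K^+$, with $A,B,\alpha,\beta$ given by Lemma \ref{lem:scenario}, we do the following.
\begin{enumerate}\setcounter{enumi}{1}
\item\label{s2} Add a new copy $H_\Pi$ of $H$.
\item\label{s3} For every vertex $v$ of $H_\Pi$ and every class $C\in\Pi\setminus\{A,B\}$, make $C\cup\{v\}$ a constraint.
\end{enumerate}

\noindent\textbf{Recursive Part:} We do not know where the new color will appear, so we continue from every vertex. For every $\Pi$ and every vertex $v$ of $H_\Pi$, we do the following.
\begin{enumerate}\setcounter{enumi}{3}
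\item\label{s4} Let $\Omega_v$ consist of the $2|\Omega|$ colorings of $K^+\cup\{v\}$ that agree with some $\omega\in\Omega$ on $K^+$ and give $v$ color $\alpha(\omega)$ or $\beta(\omega)$. Add $F_{i-1}(K^+\cup\{v\},\Omega_v)$, using new vertices for everything outside $K^+\cup\{v\}$.
\end{enumerate}

Let $K_0$ be a set of $\chi$ vertices, let $\omega_0:K_0\to[\chi]$ be a bijection, and put $F^\chi=F_{\chi-1}(K_0,\{\omega_0\})$. The only edges of $F^\chi$ are those of the copies of $H$. The sizes of all sets $\Omega$ and $K^+$ in the recursion depend only on $\chi$. So there is a constant $r_\chi$, which we take to be nondecreasing in $\chi$, that bounds the size of every set $K^+\cup\{v\}$ and hence of every constraint. We assume $r_\chi\le\Delta\le|V(H)|$.

\medskip\noindent\textbf{Removing the Constraints:} Let $G^1$ be a single vertex. For $\chi\ge2$, we obtain the graph $G^\chi$ from $F^\chi$ by replacing every constraint $T$ with the gadget $R(T,G^{\chi-1})$.

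\subsection{Correctness}\label{sec:correct}

\begin{lemma}\label{lem:yes}
If $H$ has a $(2,\Delta)$-coloring, then $G^\chi$ has a $(\chi,\Delta)$-coloring.
\end{lemma}

\begin{proof}
We show by induction on $i$ that every $\omega\in\Omega$ extends to a valid $\chi$-coloring of $F_i(K,\Omega)$. This is clear for $i=0$. For $i\ge1$, color $K^+$ by $\omega$, which satisfies the constraints of Step \ref{s1}. Give each $H_\Pi$ a $(2,\Delta)$-coloring with the colors $\alpha(\omega)$ and $\beta(\omega)$ associated with $\Pi$. The constraints of Step \ref{s3} hold by Lemma \ref{lem:scenario}. Each set $K^+\cup\{v\}$ is now colored by a member of $\Omega_v$, so the coloring extends to the objects added in Step \ref{s4}. These objects have no edges incident to $K^+\cup\{v\}$, and they are otherwise disjoint, so the extensions can be combined.

Thus $F^\chi$ has a valid $\chi$-coloring. By induction on $\chi$, the graph $G^{\chi-1}$ has a $(\chi-1,\Delta)$-coloring, and Lemma \ref{lem:star} completes the proof.
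\end{proof}

\begin{lemma}\label{lem:no}
If $H$ has no $(2,\Delta)$-coloring, then $G^\chi$ has no $(2\chi-2,\Delta)$-coloring.
\end{lemma}

\begin{proof}
We show by induction on $i$ that every valid coloring of $F_i(K,\Omega)$ with at most $2\chi-2$ colors uses at most $2\chi-2-i$ colors on $K$. This is clear for $i=0$. For $i\ge1$, Step \ref{s1} ensures that the color classes within $K^+$ form a plausible partition $\Pi$. By Step \ref{s3}, the only colors of $K^+$ that can appear on $H_\Pi$ are those of $A$ and $B$. Since $H$ has no $(2,\Delta)$-coloring, some vertex $v$ of $H_\Pi$ has a color that is absent from $K^+$. By the induction hypothesis, $K^+\cup\{v\}$ uses at most $2\chi-1-i$ colors, and the claim follows.

So a valid coloring of $F^\chi$ with $2\chi-2$ colors would use at most $\chi-1$ colors on $K_0$. This is impossible, because any two vertices of $K_0$ form a forbidden set. Finally, $G^{\chi-1}$ has no $(2\chi-4,\Delta)$-coloring, trivially if $\chi=2$ and by induction on $\chi$ otherwise. By Lemma \ref{lem:star}, a $(2\chi-2,\Delta)$-coloring of $G^\chi$ would therefore restrict to a valid coloring of $F^\chi$.
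\end{proof}

\begin{lemma}\label{lem:td}
For fixed $\chi$, the graph $G^\chi$ can be built in polynomial time, and $\td(G^\chi)\le\binom{\chi}{2}\td(H)+O(1)$.
\end{lemma}

Theorem \ref{thm:hard} follows from Theorem \ref{thm:blm} and Lemmata \ref{lem:yes}, \ref{lem:no}, and \ref{lem:td}. The assumption on $\Delta$ is harmless: instances with $\Delta<r_\chi$ can be solved in FPT time by Theorem \ref{thm:blm}, and those with $\Delta>|V(H)|$ are trivial.

\section{ETH-based Lower Bounds for Tree-depth and Feedback Vertex Set}\label{sec:eth}

The reduction of Section \ref{sec:hard} increases tree-depth only linearly, so it preserves tight lower bounds such as that of \cite{LV23}. Here we give a short reduction to the two-color problem that is linear in tree-depth and in the feedback vertex set number at the same time. Packing constraints into the digits of a few unary numbers is a standard idea, used for multidimensional \textsc{Subset Sum} in \cite{EHK19,BDW26}.

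\begin{theorem}\label{thm:eth}
Assume the ETH, and let $f$ be any computable function. No algorithm decides whether a graph has a $(2,\Delta)$-coloring in time $f(\fvs+\td)\,n^{o(\fvs+\td)}$. For every fixed $\chi\ge2$, no algorithm solves the gap problem of Theorem \ref{thm:hard} in time $f(\td)\,n^{o(\td)}$.
\end{theorem}

\subsection{Construction}

Take an instance of \textsc{Positive 1-in-3-SAT} with $m$ clauses and at most $3m$ variables $x_i$, and an integer $k\le m$. Split the clauses into $k$ groups of size at most $\lceil m/k\rceil$. Give the clauses of each group the weights $1,4,4^2,\ldots$ in some order. Let $t_j$ be the total weight of group $j$, and let $a_{ij}$ be the total weight of the clauses of group $j$ that contain $x_i$. Then $\sum_i a_{ij}=3t_j$. No carries occur in base $4$, so an assignment is a solution if and only if
\begin{equation}\label{eq:sum}
\sum_{i\,:\,x_i\text{ true}}a_{ij}=t_j\qquad\text{for all }j\in[k].
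\end{equation}
We set $\Delta=4^{\lceil m/k\rceil}>3t_j$ and build a graph $H$. To \emph{pin} a vertex $v$ to $c\in\{1,2\}$ means to add $Q(v,p_c,K_1)$, where $p_1,p_2$ are defined below. A \emph{$c$-pad} of $v$ is a new neighbor of $v$ that is pinned to $c$.

\medskip\noindent\textbf{Palette Part:} Add two adjacent vertices $p_1,p_2$, and give $p_1$ exactly $\Delta$ many $1$-pads.

\smallskip\noindent\textbf{Choice Part:} For every variable add a vertex $x_i$, with $\Delta$ many $1$-pads and $\Delta$ many $2$-pads.

\smallskip\noindent\textbf{Checking Part:} For all $j\in[k]$ and $c\in\{1,2\}$, add a vertex $u_j^c$, pin it to $c$, and give it $\Delta-c\,t_j$ many $c$-pads. For all $i,j$, add an independent set $W_{ij}$ of $a_{ij}$ vertices, each adjacent to $x_i$, $u_j^1$, and $u_j^2$.

\subsection{Correctness}

\begin{lemma}\label{lem:eth}
The graph $H$ has a $(2,\Delta)$-coloring if and only if \eqref{eq:sum} has a solution. Moreover, $|V(H)|=O(m\Delta^2)$, $\fvs(H)\le2k+2$, and $\td(H)\le2k+5$.
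\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:eth}]
Fix $k$ and let $m$ be large, so that $\Delta\ge r_\chi$. The graphs $H$ and $G^\chi$ both have size $2^{O(m/k)}m^{O(1)}$ and tree-depth $O(k)$, and $\fvs(H)=O(k)$. The constants here do not depend on $k$. Either of the two algorithms would therefore solve the given instance in time $2^{\epsilon_k m}m^{O(k)}$, where $\epsilon_k\to0$ as $k\to\infty$. This contradicts the ETH.
\end{proof}

\section{An Optimal Approximation Algorithm for Treewidth}\label{sec:alg}

We now show that one more color than in Theorem \ref{thm:hard} makes the problem tractable.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that takes an $n$-vertex graph $G$, integers $\chi\ge1$ and $\Delta\ge0$, and a tree decomposition of $G$ of width $\tw$, and runs in time $2^{\tw^{O(\tw)}}n^{O(1)}$. It either outputs a $(2\chi-1,\Delta)$-coloring of $G$, or correctly reports that $G$ has no $(\chi,\Delta)$-coloring.
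\end{theorem}

The algorithm computes two colorings $P,P':V(G)\to[\chi]$ and a set $M$ of \emph{moved} vertices. Its output is the coloring
\begin{equation}\label{eq:final}
v\ \longmapsto\
\begin{cases}
(1,P(v))&\text{if }P(v)\ne\chi\text{ and }v\notin M,\\
(2,P'(v))&\text{otherwise,}
\end{cases}
\end{equation}
which uses at most $(\chi-1)+\chi$ colors. Both $P$ and $P'$ may have defect slightly above $\Delta$, so three things must be arranged. First, $P'$ has to split the class $P^{-1}(\chi)$ well enough to remove the excess there. Second, every overloaded vertex of the other classes of $P$ has to lose enough neighbors to $M$. Third, $P'$ has to be exactly right at the vertices of $M$.

As in \cite{Lampis14,BLM20}, we run a dynamic program with rounded counters on a balanced decomposition. The difference lies in how we round. Counters are rounded \emph{down}, to a grid that depends on the current table. The grid is chosen so that, for any two table entries, the rounding can later be paid for by replacing them with two partial solutions that err in opposite directions.

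\subsection{Basic Tools}

We may assume $1\le\Delta\le n$ and $\chi\le\tw+1$, since the remaining cases are trivial or are ordinary \textsc{Coloring}. Apply Theorem \ref{thm:bh}, and let $k=O(\tw)$ be an upper bound on the bag size with $k\ge\chi$. By subdividing tree edges and adding a path above the root, we ensure that each bag $B_t$ has at most one vertex that is not in the parent bag. We call it the \emph{new vertex} of $t$. The root is considered to have an empty parent bag.

Every vertex $v$ is new at exactly one node $t(v)$. Let $U_t$ be $B_t$ without its new vertex, and let $D_t$ be the set of vertices that are new at $t$ or at a descendant of $t$. We use three standard facts.
\begin{itemize}
\item If $v$ is new at $t$, then all its neighbors lie in $U_t\cup D_t$, and each neighbor $w\in D_t$ satisfies $v\in U_{t(w)}$.
\item If $u\in B_t$ has a neighbor in $D_c$ for a child $c$ of $t$, then $u\in U_c$.
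\item The sets $D_t$ of the nodes at any one depth are disjoint.
\end{itemize}

Fix an integer $h=O(k\log n)$ that is at least $k$, at least $\log_2(6n)$, and at least the number of nodes on any root-to-leaf path. Set
\[
N=\lfloor\Delta^{1/k^2}\rfloor+1,\qquad p=\frac{1}{128hN},\qquad \mu=\frac{16h^2}{p}=2^{11}Nh^3 .
\]
For $0\le\theta\le1/2$ define
\[
\varphi_\theta(a,b)=\min\{a,b\}+\theta|a-b|=\frac{a+b}{2}-\Big(\frac12-\theta\Big)|a-b|.
\]
This function is nondecreasing in $\theta$ and lies between $\min\{a,b\}$ and $\max\{a,b\}$. It changes by at most $\delta$ if each argument changes by at most $\delta$. By the triangle inequality it is superadditive:
\begin{equation}\label{eq:super}
\varphi_\theta(a,b)+\varphi_\theta(c,d)\le\varphi_\theta(a+c,b+d).
\end{equation}

A \emph{record} over a set $U$ is a pair $(\sigma,x)$ with $\sigma\in[\chi]^U$ and $x\in\{0,\ldots,\Delta\}^U$. The following lemma is our main tool.

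\begin{lemma}[Compression]\label{lem:compress}
Let $X$ be a set of records over a set $U$ with $|U|\le k$. In time polynomial in $|X|$ and $n$ we can compute a set $Y$ of at most $2^{k^{O(k)}}\mu^{O(k^2)}$ records over $U$ with the following properties.

For every $(\sigma,x)\in X$ there is $(\sigma,y)\in Y$ with $y\le x$ in all coordinates. Moreover, given $(\sigma,y),(\sigma',y')\in Y$, a number $0\le\theta\le1/(12N)$, and optionally a \emph{priority} $j\in U$, we can find in the same time $(\sigma,z),(\sigma',z')\in X$ such that for all $u\in U$:
\begin{enumerate}
\item[(C1)] $|z_u-y_u|\le y_u/\mu$ and $|z'_u-y'_u|\le y'_u/\mu$;
\item[(C2)] $\varphi_\theta(z_u,z'_u)\le\varphi_{\theta+1/\mu}(y_u,y'_u)$, and if $z'_u>y'_u$ then the two sides differ by at least $\mu$;
\item[(C3)] $z'_u\le y'_u$ if $u$ is the priority.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=8\mu^2$, and note that $q\ge16N$.

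\emph{Blocks.} Partition the positive integers into consecutive intervals of the form $[d,d+\lfloor d/q\rfloor]$, starting from $d=1$. These intervals, their negatives, and $\{0\}$ are the \emph{blocks}. If a block has $s$ elements and contains $D$, then
\begin{equation}\label{eq:block}
s-1\le|D|/q\qquad\text{and}\qquad|D|<(q+1)s.
\end{equation}
The left endpoints of the positive blocks grow by a factor of at least $1+1/q$. So at most $3+2q\log_2\Delta=O(\mu^3)$ blocks meet $[-\Delta,\Delta]$.

\emph{Types and labels.} In this proof a \emph{pair} is an ordered pair $\mathbf x=((\sigma,x),(\sigma',x'))$ of records of $X$, possibly equal. Its \emph{type} consists of $\sigma$, $\sigma'$, and the following data for each $u\in U$:
\begin{itemize}
\item the blocks containing $x_u$, $x'_u$, and $x_u-x'_u$;
\item the residue of $\lfloor x'_u/s_u\rfloor$ modulo $16(q+1)+1$, where $s_u$ is the size of the block containing $x_u-x'_u$.
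\end{itemize}
There are $\mu^{O(k)}$ types. Let $\mathbf a$ and $\mathbf x$ have the same type, with vectors $(a,a')$ and $(x,x')$. They are \emph{near} at $u$ if $\lfloor a'_u/s_u\rfloor=\lfloor x'_u/s_u\rfloor$, and \emph{far} at $u$ otherwise. Then
\begin{equation}\label{eq:nearfar}
|a'_u-x'_u|\le s_u-1\ \text{ if near},\qquad |a'_u-x'_u|>16(q+1)s_u\ \text{ if far}.
\end{equation}
The label $\lab(\mathbf a,\mathbf x)$ states, for every $u$, whether the pairs are near or far, the sign of $x'_u-a'_u$, and, if this difference is nonzero, the number $\lfloor\log_N|x'_u-a'_u|\rfloor$. Since $N^{k^2}>\Delta$, there are at most $(4k^2+1)^k$ labels.

\emph{Marking.} Scan the pairs of each type in any order. Mark the current pair $\mathbf x$ unless there are pairs $\mathbf a,\mathbf c$ of its type such that $\mathbf a$ is already marked and $\lab(\mathbf a,\mathbf x)=\lab(\mathbf x,\mathbf c)$. At the end, every pair $\mathbf x$ has such \emph{flanks} $\mathbf a,\mathbf c$ with $\mathbf a$ marked: if $\mathbf x$ is itself marked, take $\mathbf a=\mathbf c=\mathbf x$.

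Few pairs are marked, by a classical argument on arc colorings \cite{HE72}. For a marked $\mathbf x$, let $\Lambda(\mathbf x)$ be the set of labels $\lab(\mathbf a,\mathbf x)$, where $\mathbf a$ ranges over the pairs of the same type marked before $\mathbf x$. If $\mathbf x$ is marked before $\mathbf c$ and they have the same type, then $\lab(\mathbf x,\mathbf c)$ lies in $\Lambda(\mathbf c)$ but not in $\Lambda(\mathbf x)$. The sets $\Lambda(\cdot)$ are therefore distinct, and each type has at most $2^{(4k^2+1)^k}$ marked pairs.

\emph{Rounding.} The \emph{anchors} are $0$ and all entries of the second vectors of marked pairs. The \emph{grid} consists of all numbers in $[0,\Delta]$ of the form $\alpha+\min I$, where $\alpha$ is an anchor and $I$ is a block meeting $[-\Delta,\Delta]$. It contains $0$ and has $2^{k^{O(k)}}\mu^{O(k)}$ points. We obtain $Y$ from $X$ by rounding all entries of all vectors down to the grid. This gives the bound on $|Y|$ and the first property. If $x_u$ is rounded to $y_u$, then
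\begin{equation}\label{eq:round}
0\le x_u-y_u\le|x_u-\alpha|/q\qquad\text{for every anchor }\alpha.
\end{equation}
Indeed, let $I$ be the block of $x_u-\alpha$. By \eqref{eq:block}, the number $\alpha+\min I\le x_u$ is within $|x_u-\alpha|/q$ of $x_u$. Either it is a grid point, or it is negative and the grid point $0$ is closer.

\emph{Choosing $z$ and $z'$.} Let $(\sigma,x),(\sigma',x')\in X$ be records that were rounded to $(\sigma,y),(\sigma',y')$. Let the flanks of this pair have vectors $(a,a')$ and $(c,c')$. Because the two labels are equal, in every coordinate $u$ either $a'_u=x'_u=c'_u$, or $a'_u$ and $c'_u$ lie on opposite sides of $x'_u$. We take
\[
(z,z')=(a,c')\qquad\text{or}\qquad(z,z')=(c,a'),
\]
choosing so that $z'_j\le x'_j$ if a priority $j$ is given. As the three pairs have the same type, $(\sigma,z)$ and $(\sigma',z')$ belong to $X$.

Fix a coordinate $u$ and drop it from the notation. The numbers $z$ and $x$ lie in the same block, so \eqref{eq:block} and \eqref{eq:round} with $\alpha=0$ give $|z-y|\le2x/q\le2y/(q-1)\le y/\mu$. The same holds for $z'$, which proves (C1).

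Let $D=x-x'$ and $g=\min\{|a'-x'|,|c'-x'|\}$. By equality of the labels, both distances are at most $Ng$. Since $a'$ is an anchor, \eqref{eq:round} gives
\begin{equation}\label{eq:err}
x'-y'\le|a'-x'|/q,\qquad x-y\le(|a'-x'|+|D|)/q.
\end{equation}
If $u$ is the priority, then $z'\le x'-g\le x'-Ng/q\le y'$, which proves (C3). For (C2) we have two cases, since both flanks are near at $u$ or both are far.

\emph{Near case.} By \eqref{eq:block} and \eqref{eq:nearfar}, both $a'$ and $c'$ are within $|D|/q$ of $x'$. The differences $a-a'$ and $c-c'$ lie in the block of $D$, so $a$ and $c$ are within $2|D|/q$ of $x$. By \eqref{eq:err}, $x'-y'\le|D|/q$ and $x-y\le2|D|/q$. Hence $|z'-y'|\le2|D|/q$, $|z-y|\le4|D|/q$, and $|y-y'|\ge|D|/2$. It follows that
\[
\varphi_\theta(z,z')\le\varphi_\theta(y,y')+\frac{4|D|}{q}
\le\varphi_{\theta+1/\mu}(y,y')-\frac{|D|}{2\mu}+\frac{4|D|}{q}
\le\varphi_{\theta+1/\mu}(y,y')-\frac{|D|}{4\mu}.
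\]
If $z'>y'$, then $2|D|/q\ge1$, and so $|D|/(4\mu)\ge\mu$.

\emph{Far case.} By \eqref{eq:block} and \eqref{eq:nearfar}, $g>16q$, and each of $|a-a'|$, $|c-c'|$, $|D|$ is less than $g/16$. One of $a',c'$ is at most $x'-g$, so $\min\{z,z'\}\le x'-15g/16$. Also $|z-z'|\le2Ng+g/16\le3Ng$. Since $\theta\le1/(12N)$, we get $\varphi_\theta(z,z')\le x'-11g/16$. On the other hand, \eqref{eq:err} gives
\[
\min\{y,y'\}\ge x'-g/16-2Ng/q\ge x'-3g/16.
\]
So the two sides of (C2) differ by at least $g/2\ge\mu$.
\end{proof}

The set $M$ must be chosen while $P$ and $P'$ are still being built. For this we use a standard derandomization of random sampling by pessimistic estimators \cite{Raghavan88}, which works online.

\begin{lemma}[Sampling]\label{lem:sample}
Suppose there are $r$ \emph{accounts}, and items arrive one at a time. Each item has a rational weight in $[0,1]$ for each account, and these weights may depend on earlier decisions. There is a deterministic polynomial-time rule that accepts or rejects each item on arrival, with the following guarantee. For every account, the total weight $W$ of all items and the total weight $W^{\rm acc}$ of the accepted items satisfy
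\[
pW/2-\log_2(2r)\le W^{\rm acc}\le2pW+\log_2(2r).
\]
\end{lemma}

\subsection{The Algorithm}

\noindent\textbf{Bottom-up Phase:} For each node $t$ we compute sets $X_t$ and $Y_t$ of records over $U_t$. Informally, the entry for $u$ stands for the number of neighbors of $u$ in $D_t$ that share its color.

A \emph{derivation} at $t$ consists of a coloring $\tau:B_t\to[\chi]$ and a record $(\tau|_{U_c},y^c)\in Y_c$ for each child $c$. For $u\in B_t$, let $\ell_u$ be the sum of $y^c_u$ over the children $c$ with $u\in U_c$.
\begin{enumerate}
\item For $u\in U_t$, let $x_u=\ell_u+1$ if $t$ has a new vertex that is adjacent to $u$ and has the same color under $\tau$. Otherwise let $x_u=\ell_u$.
\item If $t$ has a new vertex $v$, its \emph{total} is $\ell_v$ plus the number of its neighbors in $U_t$ that have its color under $\tau$.
\item If all $x_u$ and the total (if there is one) are at most $\Delta$, put $(\tau|_{U_t},x)$ into $X_t$.
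\end{enumerate}
We store one derivation with each record of $X_t$, and obtain $Y_t$ from $X_t$ by Lemma \ref{lem:compress}. If the root has $Y_t=\emptyset$, we report that $G$ has no $(\chi,\Delta)$-coloring.

\medskip\noindent\textbf{Top-down Phase:} Otherwise we construct $P$, $P'$, and $M$, starting with $M=\emptyset$. For a vertex $u$ we write
\[
S_u=\{v\in N_G(u):P(v)=P(u)\},\qquad S'_u=\{v\in N_G(u):P'(v)=P'(u)\}.
\]
Each vertex owns three accounts, so the additive error in Lemma \ref{lem:sample} is $\log_2(6n)\le h$. Put $b=4h\Delta/\mu$, and for a node $t$ at depth $d$ put $\theta_t=2p+(h-d)/\mu$. The root has depth $0$. Then $2p\le\theta_t-1/\mu$ and $\theta_t\le3p\le1/(12N)$.

Nodes are processed after their parents. Each node $t$ receives two records $(\sigma,y),(\sigma',y')\in Y_t$, where $\sigma$ and $\sigma'$ are the restrictions of $P$ and $P'$ to $U_t$. The root receives the empty record twice. At node $t$ we do the following.
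\begin{enumerate}\setcounter{enumi}{3}
\item\label{a4} If some $w\in M\cap U_t$ has $y'_w\ge\mu$, make $w$ the priority. (Lemma \ref{lem:exact} shows that there is at most one such $w$.) Apply Lemma \ref{lem:compress} with $\theta=\theta_t-1/\mu$ to get $(\sigma,z),(\sigma',z')\in X_t$.
\item The stored derivations of these two records give two records to each child. If $t$ has a new vertex $v$, they also give it two colors, which become $P(v)$ and $P'(v)$.
\item\label{a6} A vertex $w\in M\cap U_t$ \emph{obstructs} the new vertex $v$ if $z'_w\ge\mu$. If no vertex obstructs $v$, we offer $v$ to the rule of Lemma \ref{lem:sample}, and add it to $M$ if it is accepted. Its weights in the three accounts of each $u\in U_t$ are, in order,
\[
\mathbf 1[v\in S_u],\qquad\mathbf 1[v\in S'_u\setminus S_u],\qquad\min\{1,2z_u/b\}.
\]
All its other weights are $0$.
\end{enumerate}
Finally, we output the coloring \eqref{eq:final}.

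\subsection{Correctness}

\begin{lemma}\label{lem:complete}
If $G$ has a $(\chi,\Delta)$-coloring, then $Y_t\neq\emptyset$ for every node $t$.
\end{lemma}

\begin{proof}
Fix such a coloring. We claim that $Y_t$ has a record that agrees with it on $U_t$, and whose entry for each $u$ is at most the number of neighbors of $u$ in $D_t$ that share its color. Given such records for the children, the corresponding derivation only underestimates true counts, so it yields a record of $X_t$ of the required kind. Compression does not increase its entries.
\end{proof}

From now on we assume that the top-down phase is executed. We write $y(t),y'(t),z(t),z'(t)$ for the vectors at node $t$. The first lemma says that the tables describe $P$ and $P'$ approximately.

\begin{lemma}\label{lem:drift}
For every node $t$ and every $u\in U_t$ we have $z_u(t)/2\le|S_u\cap D_t|\le2z_u(t)$. For every vertex $u$ we have $|S_u|\le(1+2h/\mu)\Delta\le2\Delta$. The same statements hold for $S'_u$ and $z'$.
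\end{lemma}

\begin{proof}
A derivation adds the entries of the children exactly as the true counts add up. By (C1), each node introduces a factor between $1-1/\mu$ and $1+1/\mu$. By induction from the leaves, $|S_u\cap D_t|$ therefore lies between $(1-1/\mu)^hz_u(t)$ and $(1+1/\mu)^hz_u(t)$. Likewise, $|S_u|$ is at most $(1+1/\mu)^h$ times the total of $u$, which is at most $\Delta$. It remains to note that $(1-1/\mu)^h\ge1/2$ and $(1+1/\mu)^h\le1+2h/\mu\le2$.
\end{proof}

The next three lemmata handle the three kinds of vertices in \eqref{eq:final}. Call a vertex $u$ \emph{raised} at $t$ if $u\in U_t$ and $z'_u(t)>y'_u(t)$. If $u$ is never raised, then induction from the leaves gives $|S'_u\cap D_t|\le y'_u(t)$ whenever $u\in U_t$. The bound on the total of $u$ then shows that
\begin{equation}\label{eq:notraised}
|S'_u|\le\Delta\qquad\text{if $u$ is never raised.}
\end{equation}

\begin{lemma}\label{lem:exact}
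At every node $t$, at most one $w\in M\cap U_t$ has $y'_w(t)\ge\mu$. Every $w\in M$ satisfies $|S'_w|\le\Delta$.
\end{lemma}

\begin{proof}
Membership in $M$ is decided for all of $U_t$ before $t$ is processed. The first statement holds at the root, so suppose it holds at $t$. If $y'_w(t)<\mu$, then (C1) and integrality give $z'_w(t)=y'_w(t)$. Hence at most one $w\in M\cap U_t$ has $z'_w(t)\ge\mu$. The entries passed to the children for $w\in U_t$ are at most $z'_w(t)$. The new vertex joins $M$ only if $z'_w(t)<\mu$ for all $w\in M\cap U_t$. So the first statement holds at the children as well.

Consequently, whenever $w\in M\cap U_t$, either $w$ is the priority or $z'_w(t)=y'_w(t)$. By (C3), $w$ is never raised, and \eqref{eq:notraised} applies.
\end{proof}

\begin{lemma}\label{lem:cross}
Every vertex $u$ satisfies $|S'_u\cap(S_u\cup M)|\le\Delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:notraised} we may assume that $u$ is raised at some node. For a set $Z$ of vertices let
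\[
\Phi(Z)=\sum_{v\in Z}\varphi_{2p}\big(\mathbf 1[v\in S_u],\mathbf 1[v\in S'_u]\big)
=|Z\cap S_u\cap S'_u|+2p\,|Z\cap(S_u\triangle S'_u)|.
\]
We claim that for every node $t$ with $u\in U_t$,
\[
\Phi(D_t)\le\varphi_{\theta_t}(y_u(t),y'_u(t)),
\]
and that the two sides differ by at least $\mu$ if $u$ is raised at $t$ or at a descendant of $t$. Assume this for the children $c$ of $t$ with $u\in U_c$, which have $\theta_c=\theta_t-1/\mu$. Adding their inequalities and the term of the new vertex, \eqref{eq:super} gives
\[
\Phi(D_t)\le\varphi_{\theta_t-1/\mu}(z_u(t),z'_u(t)),
\]
and any gap of $\mu$ from a child is retained. Now (C2) proves the claim.

At the node $t(u)$ we add in the same way the inequalities of the children and the terms of the neighbors of $u$ in $U_{t(u)}$. Both totals of $u$ are at most $\Delta$, so
\[
|S_u\cap S'_u|+2p\,|S_u\triangle S'_u|\le\Delta-\mu.
\]
At most $k$ neighbors of $u$ lie outside $D_{t(u)}$. By Lemma \ref{lem:sample} for the second account of $u$,
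\[
|M\cap(S'_u\setminus S_u)|\le k+2p\,|S'_u\setminus S_u|+h\le2p\,|S_u\triangle S'_u|+\mu.
\]
The lemma follows by adding the last two displays.
\end{proof}

\begin{lemma}\label{lem:moved}
Every vertex $u$ satisfies $|S_u\setminus M|\le\Delta$.
\end{lemma}

\begin{proof}
We may assume $|S_u|>\Delta$. By Lemma \ref{lem:drift},
\begin{equation}\label{eq:excess}
1\le|S_u|-\Delta\le2h\Delta/\mu.
\end{equation}
In particular $\Delta\ge\mu/(2h)\ge4k$, so the set $Z=S_u\cap D_{t(u)}$ has at least $3\Delta/4$ vertices. We show that at most $\Delta/4$ of them are obstructed.

First, any one vertex $w\in M$ obstructs at most $b$ vertices. Indeed, if $w$ obstructs the new vertex of $t$, then $|S'_w\cap D_t|\ge\mu/2$ by Lemma \ref{lem:drift}. Since $|S'_w|\le2\Delta$, this happens for at most $4\Delta/\mu$ nodes at each depth.

Now suppose that $w$ obstructs $v\in Z$. Both $u$ and $w$ belong to $U_{t(v)}$, so both $t(u)$ and $t(w)$ are ancestors of $t(v)$. There are two cases.
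\begin{itemize}
\item The node $t(w)$ is $t(u)$ or an ancestor of it. Then $w\in B_{t(u)}$. There are at most $k$ such vertices $w$, and together they obstruct at most $kb$ vertices.
\item The node $t(w)$ lies strictly between $t(u)$ and $t(v)$. Then $u\in U_{t(w)}$, and $w$ obstructs at most
\[
\min\{b,|S_u\cap D_{t(w)}|\}\le\min\{b,2z_u(t(w))\}
\]
vertices of $Z$. This is $b$ times the weight of $w$ in the third account of $u$.
\end{itemize}
By Lemma \ref{lem:drift}, the total weight offered to the third account of $u$ is at most
\[
\sum_{t\,:\,u\in U_t}\frac{2z_u(t)}{b}\le\frac4b\sum_t|S_u\cap D_t|\le\frac{8h\Delta}{b}=2\mu.
\]
So the accepted weight is at most $4p\mu+h$. The number of obstructed vertices in $Z$ is therefore at most
\[
b(k+4p\mu+h)\le16ph\Delta+8h^2\Delta/\mu\le\Delta/8+\Delta/8.
\]

Thus at least $\Delta/2$ vertices of $Z$ are offered in Step \ref{a6}, each with weight $1$ in the first account of $u$. By Lemma \ref{lem:sample},
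\[
|S_u\cap M|\ge\frac{p\Delta}{4}-h=\frac{4h^2\Delta}{\mu}-h\ge\frac{2h^2\Delta}{\mu}\ge|S_u|-\Delta,
\]
where the last two inequalities use \eqref{eq:excess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
A negative answer is correct by Lemma \ref{lem:complete}. Otherwise, consider the neighbors of a vertex $u$ that share its color in \eqref{eq:final}.
\begin{itemize}
\item If $u\in M$, they lie in $S'_u$, and Lemma \ref{lem:exact} applies.
\item If $u\notin M$ and $P(u)=\chi$, they form the set $S'_u\cap(S_u\cup M)$, and Lemma \ref{lem:cross} applies.
\item If $u\notin M$ and $P(u)\ne\chi$, they form the set $S_u\setminus M$, and Lemma \ref{lem:moved} applies.
\end{itemize}
So the output is a $(2\chi-1,\Delta)$-coloring.

Each node has at most two children, so it has at most $\chi^k\max_t|Y_t|^2$ derivations. The running time is therefore polynomial in $n$ and $2^{k^{O(k)}}\mu^{O(k^2)}$. We have $N^{k^2}\le2^{k^2}\Delta$, and $h^{k^2}=O(k\log n)^{k^2}\le k^{O(k^2)}n$. Hence $\mu^{O(k^2)}\le k^{O(k^2)}n^{O(1)}$, which gives the stated bound.
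\end{proof}

\section{Conclusions}

Unless FPT=W[1], the number of colors with which a $(\chi,\Delta)$-colorable graph can always be colored in FPT time, keeping the defect $\Delta$, is exactly $2\chi-1$. This holds for every $\chi\ge1$ and for each of tree-depth, pathwidth, and treewidth.

Two questions remain. First, our algorithm is doubly exponential in the treewidth, while $2\chi$ colors can be achieved in time $\tw^{O(\tw)}n^{O(1)}$ \cite{BLM20}. We do not know whether the last color really costs this much. Second, Lemma \ref{lem:compress} is a statement about sets of integer vectors and makes no reference to graphs. It may be useful for other problems that are W-hard for treewidth because of large counters, when the capacities must be respected exactly.

\begin{thebibliography}{99}\small

\bibitem{AJ85} J.~A. Andrews and M.~S. Jacobson. On a generalization of chromatic number. \emph{Congressus Numerantium}, 47:33--48, 1985.

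\bibitem{BGS98} M.~Bellare, O.~Goldreich, and M.~Sudan. Free bits, PCPs, and nonapproximability: towards tight results. \emph{SIAM J. Comput.}, 27(3):804--915, 1998.

\bibitem{BLM20} R.~Belmonte, M.~Lampis, and V.~Mitsou. Parameterized (approximate) defective coloring. \emph{SIAM J. Discrete Math.}, 34(2):1084--1106, 2020. Also in STACS 2018; arXiv:1801.03879.

\bibitem{BLM22} R.~Belmonte, M.~Lampis, and V.~Mitsou. Defective coloring on classes of perfect graphs. \emph{Discrete Math. Theor. Comput. Sci.}, 24, 2022. arXiv:1702.08903.

\bibitem{BKS} S.~Bhyravarapu, P.~Kumar, and S.~Saurabh. On the structural parameterized complexity of defective coloring.

\bibitem{BH98} H.~L. Bodlaender and T.~Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. \emph{SIAM J. Comput.}, 27(6):1725--1746, 1998.

\bibitem{BDW26} K.~Bringmann, A.~D\"urr, and K.~W\k{e}grzycki. Tight (S)ETH-based lower bounds for pseudopolynomial algorithms for bin packing and multi-machine scheduling. arXiv:2603.12999, 2026.

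\bibitem{CCW86} L.~J. Cowen, R.~H. Cowen, and D.~R. Woodall. Defective colorings of graphs in surfaces: partitions into subgraphs of bounded valency. \emph{J. Graph Theory}, 10(2):187--195, 1986.

\bibitem{CFK15} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DRS05} I.~Dinur, O.~Regev, and C.~Smyth. The hardness of 3-uniform hypergraph coloring. \emph{Combinatorica}, 25(5):519--535, 2005.

\bibitem{EHK19} F.~Eisenbrand, C.~Hunkenschr\"oder, K.-M. Klein, M.~Kouteck\'y, A.~Levin, and S.~Onn. An algorithmic theory of integer programming. arXiv:1904.01361, 2019.

\bibitem{FKLM20} A.~E. Feldmann, Karthik C.~S., E.~Lee, and P.~Manurangsi. A survey on approximation in parameterized complexity: hardness and algorithms. \emph{Algorithms}, 13(6):146, 2020.

\bibitem{HE72} C.~C. Harner and R.~C. Entringer. Arc colorings of digraphs. \emph{J. Combin. Theory Ser. B}, 13(3):219--225, 1972.

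\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem{Korhonen21} T.~Korhonen. A single-exponential time 2-approximation algorithm for treewidth. In \emph{FOCS}, 2021.

\bibitem{Lampis14} M.~Lampis. Parameterized approximation schemes using graph widths. In \emph{ICALP}, 2014. arXiv:1311.2466.

\bibitem{LV23} M.~Lampis and M.~Vasilakis. Structural parameterizations for two bounded degree problems revisited. In \emph{ESA}, 2023. arXiv:2304.14724.

\bibitem{Lovasz66} L.~Lov\'asz. On decomposition of graphs. \emph{Studia Sci. Math. Hungar.}, 1:237--238, 1966.

\bibitem{Raghavan88} P.~Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. \emph{J. Comput. Syst. Sci.}, 37(2):130--143, 1988.

\bibitem{Schaefer78} T.~J. Schaefer. The complexity of satisfiability problems. In \emph{STOC}, 1978.

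\bibitem{Wood18} D.~R. Wood. Defective and clustered graph colouring. \emph{Electron. J. Combin.}, Dynamic Survey DS23, 2018.

\end{thebibliography}

\appendix
\section{Omitted Material}

\subsection{Omitted Preliminaries}\label{app:prelim}

A tree decomposition of $G$ assigns a bag $B_t\subseteq V(G)$ to each node $t$ of a tree, so that each edge lies within some bag and the nodes whose bags contain any given vertex form a nonempty subtree. Its width is the largest bag size minus one. Treewidth is the minimum width, and pathwidth is the minimum width when the tree is a path.

An elimination forest of $G$ is a rooted forest on $V(G)$ in which the endpoints of each edge of $G$ lie on a common root-to-leaf path. Tree-depth is the minimum height of such a forest, counted in vertices. Finally, $\fvs(G)$ is the minimum number of vertices whose deletion leaves a forest.

\subsection{Omitted Proofs from Section \ref{sec:hard}}

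\begin{proof}[Proof of Lemma \ref{lem:eq}]
Suppose that a $(2\chi-2,\Delta)$-coloring gives $u$ and $v$ different colors. Only $2\chi-4$ other colors exist, so every copy of $J$ contains a vertex with the color of $u$ or of $v$. There are $2\Delta+1$ copies, so one of $u,v$ has $\Delta+1$ neighbors of its own color, a contradiction. For the second statement, color all copies of $J$ with the $\chi-1$ colors that $u$ and $v$ do not use.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:star}]
For the first statement, Lemma \ref{lem:eq} shows that each star vertex $w$ has the color of $\pi(w)$. If $T$ were monochromatic, the center would have $\Delta+1$ neighbors of its own color.

For the second statement, give each $w$ the color of $\pi(w)$. Since $\pi$ is onto, some leaf differs in color from the center. So the center has at most $\Delta$ neighbors of its own color, and each leaf has at most $1\le\Delta$. Now extend the coloring to the equality gadgets by Lemma \ref{lem:eq}.
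\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:td}]
The object $F^\chi$ has $O(|V(H)|^{\chi-1})$ vertices and constraints. The data of Lemma \ref{lem:scenario} depend only on $\chi$. Each constraint is replaced by $O(\Delta^2)$ copies of $G^{\chi-1}$, so by induction on $\chi$ the construction takes polynomial time.

For the tree-depth, we arrange the vertices of $F_i(K,\Omega)$ in a rooted tree, assuming that $K$ already lies on a path from the root. Below the deepest vertex of $K$ we place $K^+\setminus K$ as a path. Below that we place an optimal elimination forest of each $H_\Pi$. Below each vertex $v$ of $H_\Pi$ we recursively place the rest of $F_{i-1}(K^+\cup\{v\},\Omega_v)$. For $F^\chi$, starting with $K_0$ as a path, this gives a tree of height at most $\chi+(\chi-1)(\td(H)+r_\chi)$ in which every edge and every constraint lies on a root-to-leaf path.

For each constraint $T$, attach the center of its star below the deepest vertex of $T$, and attach the leaves below the center. Below each star vertex $w$, attach elimination forests of the copies of $G^{\chi-1}$ in $Q(w,\pi(w),G^{\chi-1})$. The result is an elimination forest of $G^\chi$. Hence
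\[
\td(G^\chi)\le(\chi-1)\td(H)+\td(G^{\chi-1})+O(1),
\]
and the bound follows by induction on $\chi$.
\end{proof}

\subsection{Omitted Proofs from Section \ref{sec:eth}}

\begin{proof}[Proof of Lemma \ref{lem:eth}]
Consider a $(2,\Delta)$-coloring of $H$. By Lemma \ref{lem:eq} with $\chi=2$, a vertex pinned to $c$ has the color of $p_c$. The pads of $p_1$ force $p_1$ and $p_2$ to differ, so we may assume that $p_c$ has color $c$. Whatever its color, $x_i$ has $\Delta$ pads of that color, so all vertices of all sets $W_{ij}$ have the opposite color to $x_i$. Set the variable $x_i$ to true if the vertex $x_i$ has color $2$. The vertices $u_j^1$ and $u_j^2$ give
\[
\sum_{x_i\text{ true}}a_{ij}\le t_j\qquad\text{and}\qquad\sum_{x_i\text{ false}}a_{ij}\le2t_j.
\]
The two sums add up to $3t_j$, so \eqref{eq:sum} holds.

Conversely, take a solution of \eqref{eq:sum}. Give color $c$ to $p_c$ and to all vertices pinned to $c$. Give color $2$ to the true variables and color $1$ to the false ones, and give $W_{ij}$ the color opposite to $x_i$. Outside the equality gadgets, each of $p_1$, $x_i$, and $u_j^c$ has exactly $\Delta$ neighbors of its own color, and every other vertex has at most one. Lemma \ref{lem:eq} extends the coloring to the gadgets.

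There are $O(m\Delta)$ pinned vertices, each with a gadget of size $2\Delta+1$, and the sets $W_{ij}$ have at most $k\Delta$ vertices in total. This gives the size bound. Deleting the $2k+2$ vertices $p_c$ and $u_j^c$ leaves a forest of height at most $3$, whose nontrivial components are rooted at the vertices $x_i$ or at pads of the deleted vertices. This gives the bounds on $\fvs$ and $\td$.
\end{proof}

\subsection{Omitted Proofs from Section \ref{sec:alg}}

\begin{proof}[Proof of Lemma \ref{lem:sample}]
For an account in which item $i$ has weight $w_i$, maintain the two products
\[
\prod_i\frac{1+w_i\xi_i}{1+pw_i}\qquad\text{and}\qquad\prod_i\frac{1-w_i\xi_i/2}{1-pw_i/2}
\]
over the items seen so far, where $\xi_i=1$ if item $i$ was accepted and $\xi_i=0$ otherwise. The sum of all these products over all accounts is initially $2r$. If the next item were accepted with probability $p$, the expected value of the sum would not change. So one of the two decisions does not increase the sum, and we take it. At the end, each product is at most $2r$.

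For $w\in[0,1]$ we have $1+w\ge2^w$ and $1-w/2\ge2^{-w}$. Together with $1+x\le e^x$, this gives
\[
2^{W^{\rm acc}}e^{-pW}\le2r\qquad\text{and}\qquad2^{-W^{\rm acc}}e^{pW/2}\le2r.
\]
Taking logarithms and using $1\le\log_2e\le2$ proves the lemma.
\end{proof}

\end{document}
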